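\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\oO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bA}{\mathbf A}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
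\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}

\title{An asymptotic Lefschetz theorem for the effective cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limit of the effective cones of very general complete intersections of growing degree in an arbitrary smooth complex projective variety $X$. The limit is described by intersection numbers on birational models of $X$, and it is approached at a polynomial rate. This follows from a formula for the limit of the volume functions, which also gives the limits of the movable and nef cones. We compute the limit for Hyperk\"ahler varieties in two situations where it differs from the effective cone of $X$.
\end{abstract}
\maketitle

\section{Introduction}

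Let $X$ be a smooth complex projective variety and $Y\subset X$ a general complete intersection of very ample divisors. If $\dim Y\ge 3$, the Lefschetz theorem identifies the real N\'eron--Severi spaces,
\[
N^1(X)\cong N^1(Y).
\]
The closed cones $\Eff(Y)\supset\Mov(Y)\supset\Nef(Y)$ of pseudo-effective, movable and nef classes therefore live in $N^1(X)$, and one would like to read them off from $X$.

They need not be the corresponding cones of $X$. This was observed for the nef cone by Hassett--Lin--Wang \cite{HLW}. Ottem \cite{Ott} computed all three cones for very general hypersurfaces in $\PP^1\times\PP^r$ and found them to be larger than the ambient ones, even in arbitrarily high degree. The positive results single out varieties for which nothing changes. Jow \cite{Jow} treats a class of Mori dream spaces. Baltes \cite{Bal} proves $\Eff(Y)=\Eff(X)$ for a Hyperk\"ahler variety $X$, provided that $Y$ has codimension $c<\frac12\dim X$ and all birational Hyperk\"ahler models of $X$ are isomorphic to it in codimension $c+1$. This leaves open what $\Eff(Y)$ is in general. We answer this question for every $X$, in the limit of large degree.

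Let $n=\dim X$ and fix ample line bundles $A_1,\dots,A_c$ with $c\ge1$ and $m=n-c\ge2$. We write $\bA=A_1\cdots A_c$ for their product and for its pullbacks. For $\bk=(k_1,\dots,k_c)$ let $Y_\bk$ be a very general complete intersection of divisors in the very ample systems $|k_iA_i|$. Put $|\bk|=k_1\cdots k_c$ and $k_{\min}=\min k_i$. We always replace the cones of a complete intersection by their preimages in $N^1(X)$. For $Y_\bk$ and $m\ge3$ this loses nothing.

A \emph{model} is a birational morphism $\pi\colon X'\to X$ from a smooth projective variety. We call $P\in N^1(X')$ \emph{$\bA$-nef} if
\begin{equation}\label{eq:Anef}
P^{\dim Z-c}\cdot\bA\cdot Z\ge0\qquad\text{for all subvarieties $Z\subset X'$ with $\dim Z>c$.}
\end{equation}
Let $\Nef_\bA(X)$ be the set of $\bA$-nef classes on $X$. Let $\Mov_\bA(X)$ be the closed convex cone generated by the push-forwards $\pi_*P$ of $\bA$-nef classes on all models, and set
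\[
\Eff_\bA(X)=\overline{\Mov_\bA(X)+\Eff(X)}.
\]

\begin{theorem}\label{thm:eff}
For $L\in N^1(X)$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $L\in\Eff_\bA(X)$.
\item $L$ is pseudo-effective on every smooth complete intersection of divisors in $|k_1A_1|,\dots,|k_cA_c|$, for all $k_i\ge1$.
\item $\pi^*L\cdot P^{m-1}\cdot\bA\ge0$ for all models $\pi\colon X'\to X$ and all $\bA$-nef classes $P$ on $X'$.
\end{enumerate}
Moreover the cones $\Eff(Y_\bk)$ converge to $\Eff_\bA(X)$ as $k_{\min}\to\infty$. More precisely, there is a constant $C$ such that every $L\in\Eff(Y_\bk)$ satisfies
\[
\operatorname{dist}\bigl(L,\Eff_\bA(X)\bigr)\le C\,\|L\|\,k_{\min}^{-1/(m(mn+1))}.
\]
\end{theorem}

In particular the equality $\Eff(Y)=\Eff(X)$ holds in the limit exactly when all $\bA$-nef classes push forward to pseudo-effective classes. The theorem comes from a statement about volumes. Define
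\[
\vol_\bA(L)=\sup\bigl\{P^m\cdot\bA\ \big|\ \pi^*L=P+F\text{ on a model, $P$ is $\bA$-nef, $F$ is effective}\bigr\},
\]
where $F$ has real coefficients and $\sup\varnothing=0$.

\begin{theorem}\label{thm:vol}
There is a constant $C$ such that for all $L\in N^1(X)$ and all large $k_{\min}$
\[
0\le\frac{\vol(L|_{Y_\bk})}{|\bk|}-\vol_\bA(L)\le C\,\|L\|^m\,k_{\min}^{-1/(mn+1)}.
\]
\end{theorem}

The sections counted by $\vol(L|_{Y_\bk})$ need not extend to $X$, where $L$ may fail to be pseudo-effective. The theorem says that their base loci nevertheless come from $X$, up to a negligible error. It also controls the other two cones.

\begin{theorem}\label{thm:mov}
Let $\mathcal C$ stand for $\Mov$ or $\Nef$. A class in the interior of $\mathcal C_\bA(X)$ lies in $\mathcal C(Y_\bk)$ when the $k_i$ are sufficiently divisible. A class outside $\mathcal C_\bA(X)$ lies outside $\mathcal C(Y_\bk)$ when $k_{\min}$ is sufficiently large.
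\end{theorem}

Ampleness on general complete intersections was related to vanishing theorems by K\"uronya \cite{Kur}. For $A_1=\dots=A_c$, strict versions of \eqref{eq:Anef} occur in the numerical criteria for the complex Hessian equation of Chen--Nie--Xu \cite{CNX} and Fu--Li--Zhang--Zhang \cite{FLZZ}; see also \cite[Section 7.2]{Li} for a connection with complete intersections. Those results produce differential forms on $X$, and we do not use them.

After some preparation in Section~\ref{sec:facts}, the main step is carried out in Section~\ref{sec:descent}. There we degenerate $Y_\bk$ into pieces that live in \'etale covers pulled back from an abelian variety, and we differentiate sections with respect to the equations of the pieces. Every derivative that enlarges the integral closure of the base ideal raises a certain intersection number. That number is divisible by the degree of the cover and bounded by a fixed multiple of it. So the process stops after boundedly many steps, at an ideal independent of the equations. Several ingredients are classical. Differentiation in a family is the method of Ein--K\"uchle--Lazarsfeld \cite{EKL}. Twisted vector fields on universal hypersurfaces go back to Clemens, Ein \cite{Ein} and Voisin \cite{Voi}. The covers are those of Pardini's proof of the Severi inequality \cite{Par}, and the divisibility is of the kind found by Lang--Tate \cite{LT} for generic torsors. In Section~\ref{sec:cones} we deduce the three theorems, following the proof of Fujita's approximation theorem in \cite{DEL} and the duality argument of \cite{BDPP}.

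In Section~\ref{sec:HK} we compute $\Eff_\bA(X)$ for Hyperk\"ahler varieties in cases that violate one or the other hypothesis of \cite{Bal}. If the nef cone is the positive cone and $c\ge\frac12\dim X$, the limit is a round cone whose aperture is given by a zero of a Legendre polynomial or of one of its derivatives. For the Hilbert square of a K3 surface of degree two, which has a flop, and for ample divisors close to the flopping wall, the new boundary ray is given by an explicit cubic equation.

\section{Facts on complete intersections}\label{sec:facts}

Varieties are integral and projective over $\CC$. We write line bundles additively and usually omit pullbacks from the notation. Fix $a\ge1$ such that $kA_i$ is very ample for all $k\ge a$ and all $i$. Multidegrees $\bk,\bl$ have entries at least $a$. Each N\'eron--Severi space carries a fixed norm, and $C$ denotes a constant that does not depend on the classes or degrees involved.

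For an induction we need to consider \emph{$X$-varieties}, that is, varieties $V$ with a morphism $f\colon V\to X$. Models of $V$ and $\bA$-nef classes on $V$ are defined as for $X$. Put $V_\bk=f^{-1}(Y_\bk)$, where $Y_\bk$ is very general with respect to the $X$-varieties at hand. We call $V$ \emph{relevant} if $\dim V>c$ and $\dim f(V)\ge c$. If $V$ is not relevant, then $V_\bk$ is finite or empty. If $V$ is relevant, we write $m=\dim V-c$. Then $V_\bk$ is non-empty, generically reduced and of pure dimension $m$, and it is smooth if $V$ is. Its components are numerically equivalent in $V$, because the universal family of the $V_\bk$ is irreducible. We define
\[
v_\bk(L)=\frac{\vol(L|_{V_\bk})}{|\bk|}\qquad\text{for }L\in N^1(V),
\]
where the volume is summed over the components. By semicontinuity this does not depend on the very general member. Our reference for volumes is \cite{Laz}.

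\begin{lemma}\label{lem:deg}
Let $W$ be a disjoint union of smooth relevant $X$-varieties of dimension $m+c$, and let $D_i\in|k_iA_i|$. Suppose that the pullback of $D_i$ to $W$ is a sum $\sum_jD_{ij}$ of effective divisors, not necessarily distinct, such that all $Z_J=D_{1j_1}\cap\dots\cap D_{cj_c}$ are smooth of pure dimension $m$. Then for all $L\in N^1(W)$
\[
\vol(L|_{W_\bk})\le\sum_J\vol(L|_{Z_J}).
\]
\end{lemma}

\begin{proof}
By continuity and homogeneity we may assume that $L$ is a line bundle. The preimage $Z\subset W$ of $D_1\cap\dots\cap D_c$ is cut out by a regular sequence. It is thus a flat specialization of $W_\bk$, and $h^0(W_\bk,qL)\le h^0(Z,qL)$ for all $q$. Factoring the equations one at a time gives a filtration of $\oO_Z$ with one quotient for each $J$, which is a line bundle on $Z_J$. Twisting by a fixed line bundle does not change the leading term of $h^0(Z_J,qL)$.
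\end{proof}

\begin{lemma}\label{lem:v}
Let $V$ be relevant and $L,L'\in N^1(V)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\psi\colon W\to V$ is surjective and generically finite, then $v_\bk(\psi^*L)=\deg\psi\cdot v_\bk(L)$.
\item If $L'-L$ is pseudo-effective, then $v_\bk(L)\le v_\bk(L')$.
\item $|v_\bk(L)-v_\bk(L')|\le C\max(\|L\|,\|L'\|)^{m-1}\|L-L'\|$.
\item $v_\bk(L)\le v_\bl(L)+C\|L\|^m\max_i(l_i/k_i)$.
\end{enumerate}
In particular $v(L):=\inf_\bk v_\bk(L)$ is the limit of $v_\bk(L)$ for $k_{\min}\to\infty$, and $v$ is continuous.
\end{lemma}

\begin{proof}
A fixed proper closed subset of $W$ meets $W_\bk$ in dimension less than $m$. Hence each component of $W_\bk$ is generically finite over a component of $V_\bk$, and the degrees over each component add up to $\deg\psi$. This gives (a), and we may assume from now on that $V$ is smooth. Statement (b) holds because a given effective divisor restricts to an effective divisor on $V_\bk$.

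If $H$ and $H-L$ are ample classes on a smooth $m$-fold, then by \cite[Theorem A]{BFJ} the derivative of the volume at $L$ in the direction $H$ is at most $mH^m$. Apply this on $V_\bk$ with $H$ ample on $V$. Together with (b) and homogeneity it gives (c). In particular $v_\bk(L)\le C\|L\|^m$.

For (d) we may therefore assume $k_i\ge2l_i$ for all $i$. Write $k_i=q_il_i+r_i$ with $l_i\le r_i<2l_i$. Apply Lemma~\ref{lem:deg} with $D_i$ the sum of $q_i$ very general members of $|l_iA_i|$ and one of $|r_iA_i|$. The pieces that involve no member of any $|r_iA_i|$ contribute at most $|\bk|v_\bl(L)$. The others contribute at most $C\|L\|^m|\bk|\sum_ir_i/k_i$.
\end{proof}

\begin{definition}
For an $X$-variety $V$, let $\cA(V)\subset N^1(V)$ be the set of classes that are ample on $f^{-1}(D_1\cap\dots\cap D_c)$ for some $k_i\ge1$ and some $D_i\in|k_iA_i|$. Every class is ample on the empty set. Let $\cN(V)$ be the closure of $\cA(V)$.
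\end{definition}

\begin{lemma}\label{lem:cones}
Let $V$ be an $X$-variety and $H$ an ample class on $V$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A class lies in $\cA(V)$ if and only if it is ample on $V_\bk$ for all sufficiently divisible $\bk$. The set $\cA(V)$ is an open convex cone, and $P\in\cN(V)$ if and only if $P+\varepsilon H\in\cA(V)$ for all $\varepsilon>0$.
\item For a morphism $\psi\colon W\to V$, the condition $P\in\cN(V)$ implies $\psi^*P\in\cN(W)$. The converse holds if $\psi$ is finite and surjective.
\item Every $P\in\cN(V)$ is $\bA$-nef. If $V$ is relevant, then $v(P)=P^m\cdot\bA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing the $D_i$ by multiples does not change the support of their intersection, and ampleness is open in proper families \cite[Theorem 1.2.17]{Laz}. This gives the first assertion, and the rest of (a) follows. Note that a class which is nef on some $f^{-1}(D_1\cap\dots\cap D_c)$ lies in $\cN(V)$. This gives the first half of (b). The second half holds because ampleness can be tested on a finite cover. By (a), statement (c) holds on $\cA(V)$, and it extends by continuity.
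\end{proof}

\section{Base loci on generic complete intersections}\label{sec:descent}

In this section $V$ is a relevant $X$-variety. We replace the $V_\bk$ by a sequence of families whose canonical classes stay bounded.

\begin{construction}\label{con}
Let $E$ be an elliptic curve with origin $o$. Put $T=E^n$ and $\theta=\sum_jp_j^*\oO_E(2o)$. The composition
\[
\tau\colon T\to(\PP^1)^n\to\Sym^n\PP^1=\PP^n
\]
is the quotient by $\Sigma=\{\pm1\}^n\rtimes\mathfrak S_n$, and $\tau^*\oO(1)=\theta$. Choose finite morphisms $\varphi_i\colon X\to\PP^n$ with $\varphi_i^*\oO(1)=aA_i$. Let $W$ be a resolution of a component of $V\times_{(\PP^n)^c}T^c$ that dominates $V$. It comes with a generically finite morphism $\psi\colon W\to V$ and a morphism $g=(g_i)\colon W\to T^c$ with $g_i^*\theta=aA_i$. Put $\Lambda=a\sum_iA_i$.

For $d\ge2$ let
\[
W_d=\{(w,t)\in W\times T^c\mid g(w)=dt\}.
\]
This is a possibly disconnected \'etale Galois cover of $W$ with group $G=T[d]^c$. Let $t_i\colon W_d\to T$ be the projections and $\Theta=\sum_it_i^*\theta$. The line bundle $\Theta$ is globally generated. Since $[d]^*\theta=d^2\theta$, we have $t_i^*[d]^*\theta=aA_i$ and $d^2\Theta=\Lambda$ on $W_d$.

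The group $G$ acts linearly on
\[
B=H^0(T,[d]^*\theta)^{\oplus c}.
\]
The action is faithful because $[d]^*\theta$ is very ample. For $b=(b_i)\in B$ let $Z_b\subset W_d$ be the common zero scheme of the $t_i^*b_i$, and let $\cZ\subset W_d\times B$ be the universal family. It is a $G$-equivariant vector bundle over $W_d$. For general $b$ the scheme $Z_b$ is smooth of pure dimension $m$, and
\begin{equation}\label{eq:Zb}
K_{Z_b}=(K_W+\Lambda)|_{Z_b},\qquad L^m\cdot Z_b=a^c|G|\,(L^m\cdot\bA)\quad\text{for }L\in N^1(W).
\end{equation}
For a model $W'\to W$ put $Z'_b=Z_b\times_WW'$. For general $b$ it is smooth and birational to $Z_b$, and the second formula holds on $W'$ as well.
\end{construction}

We need three properties of these families. The first one compares them with complete intersections in $X$.

\begin{lemma}\label{lem:compare}
Let $\bk(d)=(k,\dots,k)$ with $k=a\,2^n\,n!\,d^{2n}$.
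\begin{enumerate}[label=\textup{(\alph*)}]
\item For $L\in N^1(W)$ and very general $b$ we have $a^c|G|\,v_{\bk(d)}(L)\le\vol(L|_{Z_b})$.
\item If a class $P$ on a model $W'$ of $W$ is nef on $Z_b'$ for general $b$, then $P\in\cN(W')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphism $\tau\circ[d]$ is the quotient by the group $\Gamma=T[d]\rtimes\Sigma$ of order $k/a$. So $\prod_{\gamma\in\Gamma}\gamma b_i$ is the pullback of a form of degree $|\Gamma|$ on $\PP^n$. Through $\varphi_i$ this form defines a divisor $D_i\in|kA_i|$. Its pullback to $W_d$ is the sum of the divisors of the sections $t_i^*(\gamma b_i)$. The resulting pieces are the $Z_{\gamma b}$ with $\gamma\in\Gamma^c$, and each $\gamma b$ is very general if $b$ is. Lemma~\ref{lem:deg} on $W_d$ gives
\[
|G|\,k^c\,v_{\bk(d)}(L)\le|\Gamma|^c\vol(L|_{Z_b}),
\]
which is (a). The $Z'_{\gamma b}$ cover the preimage of $D_1\cap\dots\cap D_c$ in $W'$, which gives (b).
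\end{proof}

The second property says that one derivative costs only $2\Theta=2\Lambda/d^2$.

\begin{lemma}\label{lem:fields}
The relative tangent bundle $T_{\cZ/W_d}$ twisted by $2\Theta$ is globally generated.
\end{lemma}

\begin{proof}
Let $M$ be the kernel of the evaluation map of $d^2\theta$ on $T$. Then $\cZ$ is the total space of $\bigoplus_it_i^*M$, so it suffices to show that $M(2\theta)$ is globally generated. Let $M_E$ be the kernel of the evaluation map of $\mathcal L=\oO_E(2d^2o)$. For a line bundle $\mathcal L'$ of degree $3$ on $E$, the map $H^0(\mathcal L)\otimes H^0(\mathcal L')\to H^0(\mathcal L\otimes\mathcal L')$ is surjective \cite[Theorem 6]{Mum}. Thus $H^1(M_E\otimes\mathcal L')=0$, and $M_E(4o)$ is globally generated. By the K\"unneth formula, $M$ is the sum of $n$ subsheaves isomorphic to $p_j^*M_E\otimes H^0(\mathcal L)^{\otimes(n-1)}$. The claim follows.
\end{proof}

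The quotient $\cZ/G$ is a vector bundle over $W$, hence irreducible. Let $Z_K$ be the generic fibre of $\cZ/G\to B/G$. It is an integral smooth projective scheme over $K=\CC(B)^G$. Its base change to $\CC(B)$ is the generic fibre of $\cZ\to B$. The third property concerns its closed points.

\begin{lemma}\label{lem:index}
The degree over $K$ of every closed point $z\in Z_K$ is divisible by $|G|$. Hence $|G|$ divides all top intersection numbers of line bundles on projective $K$-schemes that map to $Z_K$.
\end{lemma}

\begin{proof}
Let $\overline\Delta$ be the closure of $z$ in the vector bundle $(W_d\times B)/G$ over $W$, and let $\Delta\subset W_d\times B$ be its preimage. Then $\Delta$ has pure dimension $\dim B$, and its push-forward to $B$ is $\deg(z)\cdot[B]$. Gysin maps commute with proper push-forward and with flat pullback \cite[Theorem 6.2]{Ful}. By the first compatibility, the intersection of $\Delta$ with the zero section $W_d\times\{0\}$ is a zero-cycle class of degree $\deg(z)$. By the second, it is the pullback under $W_d\to W$ of the intersection of $\overline\Delta$ with the zero section. Its degree is therefore a multiple of $|G|$.
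\end{proof}

We also need a fact about the integral closure $\overline\fb$ of an ideal $\fb$.

\begin{lemma}\label{lem:closure}
Let $\fb$ be an ideal and $\partial$ a vector field on a smooth complex algebraic scheme. If $\partial\fb\subset\overline\fb$, then $\partial\overline\fb\subset\overline\fb$.
\end{lemma}

\begin{proof}
Let $u=(u_1,\dots,u_r)$ be local generators of $\fb$. A regular function $h$ lies in $\overline\fb$ if and only if $|h|=O(|u|)$ locally in the Euclidean topology \cite{LJT}. Thus $|\partial u|=O(|u|)$. Let $\Phi_t$, $|t|\le t_0$, be the local holomorphic flow of $\partial$. Gronwall's inequality gives $|u\circ\Phi_t|=O(|u|)$ uniformly in $t$. For $h\in\overline\fb$ we get $|h\circ\Phi_t|=O(|u|)$, and Cauchy's estimate in the variable $t$ gives $|\partial h|=O(|u|)$.
\end{proof}

The next proposition is the main step of the paper. Fix a very ample line bundle $H$ on $W$.

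\begin{proposition}\label{prop:descent}
Let $N$ be a line bundle on $W$ and $s\ge1$ an integer such that $sH-(N+\Lambda+H)$ is nef. Put $J=a^cs^m(H^m\cdot\bA)$. Suppose that $d^2\ge2J$ and that $H^0(Z_b,N)\ne0$ for general $b$. Then there is a non-zero ideal $\fa\subset\oO_W$ such that for general $b$ the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The base ideal of $H^0(Z_b,N)$ is contained in $\fa\cdot\oO_{Z_b}$.
\item If $W'\to W$ is a model with $\fa\cdot\oO_{W'}=\oO_{W'}(-F)$, then $N+\Lambda-F$ is globally generated on $Z_b'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a dense $G$-stable affine open set $B^\circ\subset B$ on which $G$ acts freely, over which $\cZ$ is smooth, and on which $h^0(Z_b,N)$ is constant. Let $\cZ^\circ$ be its preimage in $\cZ$. We identify $G$-invariant ideals on $\cZ^\circ$ with ideals on $\cZ^\circ/G$. A vector field is called vertical if it is tangent to the fibres over $W$.

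\emph{Step 1: Differentiation.} Let $\fb_0\ne0$ be the base ideal of $H^0(\cZ^\circ,N)$. By base change it restricts to the base ideal of $H^0(Z_b,N)$ on each fibre. Let $\fb_{j+1}$ be generated by $\fb_j$ and the derivatives of its local sections along vertical vector fields. All these ideals are $G$-invariant.

We claim that $\fb_j\otimes(N+2j\Theta)$ is globally generated on $\cZ^\circ$. This is clear for $j=0$. Suppose that it is generated by sections $\sigma_\alpha$. As $N+2j\Theta$ is pulled back from $W_d$, these sections can be differentiated vertically. Contracting the derivatives with the twisted vector fields of Lemma~\ref{lem:fields} gives sections of $N+2(j+1)\Theta$. Together with the products of the $\sigma_\alpha$ and sections of $2\Theta$, they generate $\fb_{j+1}\otimes(N+2(j+1)\Theta)$. This proves the claim. Since $2J\le d^2$, we obtain that
\begin{equation}\label{eq:gg}
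\fb_j\otimes(N+\Lambda)\text{ is globally generated for }0\le j\le J.
\end{equation}
By flat base change this also holds on $\cZ^\circ/G$ and on $Z_K$.

\emph{Step 2: The chain stops.} For $j\le J$ let $Z_j\to Z_K$ be the normalized blow-up of $\fb_j$, and write $\fb_j\cdot\oO_{Z_j}=\oO(-F_j)$. The bundle $H$ is ample on $Z_K$. So \eqref{eq:gg} shows that
\[
P_j=N+\Lambda+H-F_j
\]
is ample on $Z_j$. Let $e_j=P_j^m>0$, computed over $K$. As $sH-P_j$ is the sum of a nef and an effective class, \eqref{eq:Zb} gives $e_j\le J|G|$. By Lemma~\ref{lem:index},
\[
e_j/|G|\in\{1,\dots,J\}.
\]
On a normal birational model that dominates $Z_j$ and $Z_{j+1}$, the divisor $D=F_j-F_{j+1}$ is effective, and
\[
e_{j+1}-e_j=\sum_{i=0}^{m-1}D\cdot P_j^i\cdot P_{j+1}^{m-1-i}\ge D\cdot P_j^{m-1}\ge0.
\]
So the $J+1$ numbers $e_0,\dots,e_J$ are non-decreasing, and $e_j=e_{j+1}$ for some $j<J$. Fix this $j$. Then $D\cdot P_j^{m-1}=0$, so $D$ is exceptional over $Z_j$. Hence $\fb_{j+1}\cdot\oO_{Z_j}\subset\oO(-F_j)$ holds in codimension one, and by normality it holds everywhere. This means that $\fb_{j+1}\subset\overline{\fb_j}$ on $Z_K$. After shrinking $B^\circ$, the same inclusion holds on $\cZ^\circ/G$. By Lemma~\ref{lem:closure} the ideal $\overline{\fb_j}$ is then stable under vertical vector fields. Therefore $\fb_\infty=\bigcup_l\fb_l$ satisfies
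\begin{equation}\label{eq:sandwich}
\fb_0\subset\fb_j\subset\fb_\infty\subset\overline{\fb_j}.
\end{equation}

\emph{Step 3: Descent.} Consider the ideal of all local functions on $\cZ/G$ whose restriction to $\cZ^\circ/G$ lies in $\fb_\infty$. It is stable under vertical vector fields. Over an affine open set $U\subset W$ that trivializes the vector bundle $\cZ/G$, it is an ideal of $\oO(U)[y_1,\dots,y_r]$ stable under all $\partial/\partial y_i$. By Taylor's formula, such an ideal contains the coefficients of its elements. Thus $\fb_\infty$ is generated by an ideal $\fa\subset\oO_W$, and (a) follows from \eqref{eq:sandwich}.

The scheme $(\cZ^\circ/G)\times_WW'$ is open in a vector bundle over $W'$, so $\fb_\infty$ generates the invertible ideal $\oO(-F)$ on it. By \eqref{eq:sandwich}, the ideal $\fb_j$ generates $\mathfrak c\cdot\oO(-F)$ for an ideal $\mathfrak c$ over which $1$ is integral. So $\mathfrak c$ is the unit ideal, and (b) follows from \eqref{eq:gg}.
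\end{proof}

\section{Effective cones of complete intersections}\label{sec:cones}

We first prove Theorem~\ref{thm:vol} with the cones $\cN$ in place of the $\bA$-nef cones, and then show that the two agree. For a relevant $X$-variety $V$ and $L\in N^1(V)$ put
\[
w(L)=\sup\bigl\{P^m\cdot\bA\ \big|\ \pi^*L=P+F\text{ on a model }V',\ P\in\cN(V'),\ F\text{ effective}\bigr\},
\]
again with $\sup\varnothing=0$. Lemmas~\ref{lem:v} and~\ref{lem:cones} give $w\le v$.

\begin{proposition}\label{prop:approx}
There are an ample line bundle $H_0$ on $V$ and a constant $C$ such that
\[
v_{\bk(d)}(L)\le w(L+H_0)
\]
for all line bundles $L$ on $V$ and all $d\ge2$ with $d^2\ge C(1+\|L\|)^m$.
\end{proposition}

\begin{proof}
We use Construction~\ref{con}. Choose the very ample bundle $H$ on $W$ such that
\[
R=K_W+\Lambda+(m+1)H
\]
is ample. As $\psi$ is generically finite, we can choose $H_0$ such that $\psi^*H_0-R-\Lambda$ is effective. Put $N=\psi^*L+R$. For a suitable $C$, our assumption on $d$ implies the inequality required in Proposition~\ref{prop:descent}.

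We may assume that $v_{\bk(d)}(L)>0$. Let $b$ be very general. By Lemma~\ref{lem:compare}, $L$ is big on some component of $Z_b$. Let $Z$ be any such component and $\cJ=\cJ(Z,\|L\|)$ the asymptotic multiplier ideal. By \eqref{eq:Zb} we have $N|_Z=K_Z+(m+1)H+L$. So $\cJ\otimes N$ is globally generated \cite[Corollary 11.2.13]{Laz}. In particular Proposition~\ref{prop:descent} applies. It yields $\fa$, $W'$ and $F$ with $\cJ\subset\fa\cdot\oO_Z$. By subadditivity \cite[Corollary 11.2.4 and Proposition 11.2.10]{Laz}, the base ideal of $H^0(Z,qL)$ is contained in
\[
\cJ(Z,\|qL\|)\subset\cJ^q\subset\fa^q\cdot\oO_Z
\]
for all $q\ge1$. Let $P=N+\Lambda-F$. This class is nef on $Z'_b$, so $P\in\cN(W')$ by Lemma~\ref{lem:compare}. Summing over the components, we find
\[
\vol(L|_{Z_b})=\vol\bigl((L-F)|_{Z_b'}\bigr)\le\vol(P|_{Z_b'})=a^c|G|\,(P^m\cdot\bA).
\]
With Lemmas~\ref{lem:compare} and~\ref{lem:v} this gives
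\begin{equation}\label{eq:cover}
\deg\psi\cdot v_{\bk(d)}(L)\le P^m\cdot\bA.
\end{equation}
Moreover $L+H_0-P$ is effective on $W'$.

It remains to pass from $W'$ to a model of $V$. Choose a normal variety $W''$, generically finite over $W'$, such that $\CC(W'')/\CC(V)$ is Galois and its Galois group $\Delta$ acts regularly on $W''$. The quotient $U=W''/\Delta$ maps birationally to $V$. By Lemma~\ref{lem:cones} the average
\[
\overline P=\frac1{|\Delta|}\sum_{\gamma\in\Delta}\gamma^*P
\]
lies in $\cN(W'')$. Taking norms, we see that it is the pullback of a class $P_U\in\cN(U)$ and that $L+H_0-P_U$ is effective. The Khovanskii--Teissier inequalities \cite[Theorem 1.6.1]{Laz} give
\[
\gamma_1^*P\cdots\gamma_m^*P\cdot\bA\ge P^m\cdot\bA\qquad\text{on }W''.
\]
Indeed, after adding a small ample class we may apply them on a component of $W''_\bk$, and all components are numerically equivalent. Hence $\overline P{}^m\cdot\bA\ge P^m\cdot\bA$ on $W''$. Now \eqref{eq:cover} gives $P_U^m\cdot\bA\ge v_{\bk(d)}(L)$. Pulling back to a resolution of $U$ finishes the proof.
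\end{proof}

\begin{proposition}\label{prop:vw}
On every relevant $X$-variety we have $v=w$, and
\[
0\le v_\bk(L)-w(L)\le C\|L\|^mk_{\min}^{-1/(mn+1)}.
\]
\end{proposition}

\begin{proof}
By homogeneity we may assume $\|L\|\le1$. For an integer $p\ge1$ choose a line bundle $L_p$ such that $pL-L_p-H_0$ is ample and $\|pL-L_p\|\le C$. Proposition~\ref{prop:approx} applies to $L_p$ with some $d\le Cp^{m/2}$. Together with Lemma~\ref{lem:v}(c) it gives
\[
v_{\bk(d)}(L)\le p^{-m}v_{\bk(d)}(L_p)+\frac Cp\le p^{-m}w(L_p+H_0)+\frac Cp\le w(L)+\frac Cp.
\]
The entries of $\bk(d)$ are at most $Cp^{mn}$. So Lemma~\ref{lem:v}(d) yields
\[
v_\bk(L)\le w(L)+\frac Cp+\frac{Cp^{mn}}{k_{\min}}.
\]
Now take $p=\lceil k_{\min}^{1/(mn+1)}\rceil$ and recall that $w\le v\le v_\bk$.
\end{proof}

With this at hand, the usual inductive proof of the Nakai--Moishezon criterion goes through.

\begin{proposition}\label{prop:nakai}
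Let $V$ be an $X$-variety. A class $L$ lies in $\cA(V)$ if and only if
\begin{equation}\label{eq:strict}
L^{\dim Z-c}\cdot\bA\cdot Z>0\qquad\text{for all relevant subvarieties }Z\subset V.
\end{equation}
A class lies in $\cN(V)$ if and only if it is $\bA$-nef.
\end{proposition}

\begin{proof}
Let $H$ be very ample on $V$. If $L$ is $\bA$-nef, then all terms in the expansion of $(L+tH)^{\dim Z-c}\cdot\bA\cdot Z$ are non-negative for $t\ge0$, because $H^j\cdot Z$ is represented by an effective cycle. The last term is positive if $t>0$ and $Z$ is relevant. So $L+tH$ satisfies \eqref{eq:strict} for $t>0$, and the second assertion follows from the first.

Condition \eqref{eq:strict} is clearly necessary. We prove that it is sufficient by induction on $\dim V$. We may assume that $V$ is relevant. Suppose that $L$ satisfies \eqref{eq:strict} but $L\notin\cA(V)$. Then $L$ is $\bA$-nef, since $\bA\cdot Z=0$ whenever $\dim f(Z)<c$. After adding a non-negative multiple of $H$, we may thus assume $L\in\cN(V)\setminus\cA(V)$.

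Now $v(L)=L^m\cdot\bA>0$, so $v(L-2\eta H)>0$ for some $\eta>0$. By Proposition~\ref{prop:vw} there is a model $\pi\colon V'\to V$ on which $L-2\eta H$ is the sum of a class in $\cN(V')$ and an effective class. Writing the big class $\eta\pi^*H$ as the sum of an ample and an effective class, we get
\[
\pi^*(L-\eta H)=P+F,\qquad P\in\cA(V'),\quad F\text{ effective}.
\]
Let $Z=\pi(\operatorname{Supp}F)\subsetneq V$. By induction $L$ lies in $\cA(Z_i)$ for every component $Z_i$ of $Z$. The same then holds for $L-\eta'H$ with some $0<\eta'\le\eta$. Take $\bk$ so divisible that $P$ is ample on $V'_\bk$ and $L-\eta'H$ is ample on all $(Z_i)_\bk$. Then $L-\eta'H$ is non-negative on the curves of $V_\bk$ that lie in $Z$. Any other curve of $V_\bk$ is the image of a curve in $V'_\bk$ that is not contained in $\operatorname{Supp}F$, so $L-\eta H$ is non-negative on it. Hence $L-\eta'H$ is nef on $V_\bk$ and $L\in\cA(V)$, a contradiction.
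\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
Proposition~\ref{prop:nakai}, applied to the models of $X$, shows that $\vol_\bA=w$. The theorem is now Proposition~\ref{prop:vw}.
\end{proof}

From now on $V=X$ and $H$ is an ample class on $X$. We use the following consequence of Proposition~\ref{prop:nakai}. If $P$ is $\bA$-nef on a model $X'$ and $H'$ is ample on $X'$, then $v_\bk(P+\varepsilon H')\ge v(P+\varepsilon H')>0$ for all $\varepsilon>0$. So $P$ is pseudo-effective on $X'_\bk$ for every $\bk$. Exceptional divisors of $X'\to X$ restrict to exceptional divisors of $X'_\bk\to Y_\bk$, so push-forward commutes with restriction. As birational push-forward does not decrease volumes, we obtain
\begin{equation}\label{eq:push}
\pi_*P\in\Eff(Y_\bk),\qquad v(\pi_*P)\ge P^m\cdot\bA.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
By \eqref{eq:push} we have $\Eff_\bA(X)\subset\Eff(Y_\bk)$. By Theorem~\ref{thm:vol}, every class with $v>0$ lies in $\Eff_\bA(X)$. If $L\in\Eff(Y_\bk)$, then
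\begin{equation}\label{eq:eps}
v_\bk(L+\varepsilon H)\ge\varepsilon^m(H^m\cdot\bA)\qquad\text{for all }\varepsilon>0.
\end{equation}
Let $\|L\|\le1$. For a suitable constant $C'$, large $k_{\min}$ and $\varepsilon=C'k_{\min}^{-1/(m(mn+1))}$, Theorem~\ref{thm:vol} then gives $v(L+\varepsilon H)>0$. This proves the distance estimate, which is trivial for bounded $k_{\min}$.

(i)$\Rightarrow$(ii). By \eqref{eq:eps} we have $v(L+\varepsilon H)>0$ for all $\varepsilon>0$. Let $Y=D_1\cap\dots\cap D_c$ be a smooth complete intersection with $D_i\in|k_iA_i|$. Lemma~\ref{lem:deg}, applied to the divisors $aD_i$, gives $\vol((L+\varepsilon H)|_Y)\ge k_1\cdots k_c\cdot v(L+\varepsilon H)>0$.

(ii)$\Rightarrow$(iii). By continuity and Proposition~\ref{prop:nakai} we may assume that $P$ is ample on some $X'_\bk$. The class $\pi^*L$ is pseudo-effective on $X'_\bk$, and the inequality follows.

(iii)$\Rightarrow$(i). Suppose that $L\notin\Eff_\bA(X)$. Then $t_0=\inf\{t\mid v(L+tH)>0\}$ is positive, and $v(L+t_0H)=0$. Let $t_0<t\le t_0+1$ and $\varepsilon>0$. There is a decomposition
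\[
\pi^*(L+tH)=P+F,\qquad P\in\cA(X'),\quad F\text{ effective},\quad \mu:=P^m\cdot\bA\ge v(L+tH)-\varepsilon.
\]
To find it, apply Proposition~\ref{prop:vw} for a slightly smaller $t$, and split the remaining multiple of $\pi^*H$ into an ample and an effective class.

We use the orthogonality estimate \cite[Theorem 4.1]{BDPP}, see also \cite[Theorem 11.4.21]{Laz}. It says the following. Let $\xi$ be a big class on an $m$-fold and $h$ an ample class with $h\pm\xi$ ample. If $\xi=\alpha+e$ on a model, with $\alpha$ ample and $e$ effective, then
\[
(\alpha^{m-1}\cdot e)^2\le C\,(h^m)\,(\vol(\xi)-\alpha^m),
\]
where $C$ depends only on $m$. Apply this on $Y_\bk$ with $h$ a fixed multiple of $H$, divide by $|\bk|^2$, and let $\bk$ become large and divisible. We get $(P^{m-1}\cdot F\cdot\bA)^2\le C\varepsilon$. So $P^{m-1}\cdot F\cdot\bA\le\mu$ if $\varepsilon$ is small in terms of $t$. The Khovanskii--Teissier inequality on $X'_\bk$ now gives
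\[
\pi^*L\cdot P^{m-1}\cdot\bA\le2\mu-t\,(\pi^*H\cdot P^{m-1}\cdot\bA)\le2\mu-t_0(H^m\cdot\bA)^{1/m}\mu^{1-1/m}.
\]
Since $0<\mu\le v(L+tH)$, the right-hand side is negative for $t$ close to $t_0$. This contradicts (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mov}]
For the nef cone this follows from Lemma~\ref{lem:cones} and Proposition~\ref{prop:nakai}. A class in the interior of $\Mov_\bA(X)$ is a finite sum of classes $\pi_*P$ with $P\in\cA(X')$. For sufficiently divisible $\bk$, each of these restricts to the push-forward of an ample class on $X'_\bk$, which is movable.

Conversely, suppose that $L\in\Mov(Y_\bk)$ for a sequence of $\bk$ with $k_{\min}\to\infty$. Fix a rational $\varepsilon>0$ and put $\alpha=L+\varepsilon H$. It suffices to show that $\alpha\in\Mov_\bA(X)$. By \eqref{eq:eps} we have $v(\alpha)>0$. Choose decompositions $\pi_j^*\alpha=P_j+F_j$ with $P_j^m\cdot\bA\to v(\alpha)$. The effective classes $\pi_{j*}F_j$ have degree at most $\alpha\cdot H^{m-1}\cdot\bA$ with respect to $H^{m-1}\cdot\bA$. So we may assume that they converge to some $N\in\Eff(X)$. Then $\alpha-N\in\Mov_\bA(X)$, and $v(\alpha-N)=v(\alpha)$ by \eqref{eq:push}. We show that $N=0$.

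By \cite[Theorems A and B]{BFJ}, the volume on $Y=Y_\bk$ is continuously differentiable on the big cone. Its derivative at a rational big class in the direction of a prime divisor $D$ is $m$ times the restricted volume along $D$. If a multiple of a $\QQ$-divisor $M$ has a section that does not vanish on $D$, then the restricted volume of $M+\varepsilon H$ is at least $\varepsilon^{m-1}H^{m-1}\cdot D$. We take $H$ rational and approximate $L|_Y$ by movable $\QQ$-divisors. By continuity and linearity, the derivative at $\alpha|_Y$ in the direction $N|_Y$ is then at least $m\varepsilon^{m-1}H^{m-1}\cdot N\cdot Y$. Concavity of $\vol^{1/m}$ gives
\[
v_\bk(\alpha-N)^{1/m}\le v_\bk(\alpha)^{1/m}-v_\bk(\alpha)^{1/m-1}\,\varepsilon^{m-1}\,(H^{m-1}\cdot N\cdot\bA).
\]
In the limit we find $H^{m-1}\cdot N\cdot\bA=0$, so $N=0$.
\end{proof}

Our results are asymptotic, and we do not know whether the limit is reached in finite degree. By \cite[Theorem 1.1]{Ott} it is reached for hypersurfaces in $\PP^1\times\PP^r$.

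\begin{question*}
Is $\Eff(Y_\bk)=\Eff_\bA(X)$ whenever $k_{\min}$ is sufficiently large?
\end{question*}

\section{Computation of effective cones on Hyperk\"ahler varieties}\label{sec:HK}

In this section $X$ is a Hyperk\"ahler variety of dimension $2r$ with Beauville--Bogomolov--Fujiki form $q$, and $A_1=\dots=A_c=A$.

\subsection*{Complete intersections of large codimension}
Let $\xi$ be the largest root of
\[
\Bigl(\frac d{dt}\Bigr)^c(t^2-1)^r.
\]
For $c<r$ we have $\xi=1$. For $c=r$ it is the largest zero of the $r$-th Legendre polynomial, and $\xi<1$ for all $c\ge r$.

\begin{theorem}\label{thm:round}
Suppose that $\Nef(X)$ is the closure of the positive cone. Then
\[
\Eff_\bA(X)=\Nef_\bA(X)=\Bigl\{tA+u\ \Big|\ q(u,A)=0,\ t\ge\xi\sqrt{-q(u)/q(A)}\Bigr\}.
\]
\end{theorem}

\begin{proof}
It suffices to consider the classes $L_t=tA+u$ with $q(u,A)=0$ and $q(u)=-q(A)$. The classes $N_\pm=\frac12(A\pm u)$ are isotropic and nef, so $N_\pm^{r+1}=0$ by \cite{Bog}. We have $L_t=(t+1)N_++(t-1)N_-$. For a subvariety $Z$ of dimension $z>c$, the polynomial $L_t^z\cdot Z$ is therefore a non-negative combination of the polynomials
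\[
f_{ij}=(t+1)^i(t-1)^j,\qquad i+j=z,\quad i,j\le r.
\]
Its $c$-th derivative is a positive multiple of $L_t^{z-c}\cdot A^c\cdot Z$.

Let $f$ be a monic real-rooted polynomial of degree greater than $c$, and let $t_0$ be the largest root of $f^{(c)}$. Then $f^{(c-1)}(t_0)\le0$ by Rolle's theorem. For $g=(t\pm1)f$ we get $g^{(c)}(t_0)=cf^{(c-1)}(t_0)\le0$, so $g^{(c)}$ has a root that is at least $t_0$. Multiplying $f_{ij}$ by linear factors until we reach $f_{rr}$, we see that $f_{ij}^{(c)}(t)\ge0$ for $t\ge\xi$. So $L_t$ is $\bA$-nef for $t\ge\xi$.

The Fujiki relation shows that $L_t^{2r}$ is a positive multiple of $(t^2-1)^r$. Hence $v(L_\xi)=L_\xi^m\cdot A^c=0$. By \eqref{eq:eps}, no class $L_t$ with $t<\xi$ lies in $\Eff_\bA(X)$.
\end{proof}

For $c<r$ the limit is $\Eff(X)$, in accordance with \cite[Theorem 1.1]{Bal}. For $c\ge r$ and Picard rank at least two it is strictly larger. For example, $\xi=\sqrt{1/3}$ for surfaces in a fourfold and $\xi=\sqrt{3/5}$ for threefolds in a sixfold.

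\subsection*{Ample divisors in the presence of a flop}
Let $S$ be a K3 surface with $\Pic(S)=\ZZ H$ and $H^2=2$, and let $X=S^{[2]}$. The space $N^1(X)$ has an orthogonal basis $h,\delta$ with $q(h)=2$ and $q(\delta)=-2$. Here $h$ is induced by $H$, and $2\delta$ is the Hilbert--Chow divisor. We have $D^4=3q(D)^2$, and by \cite[Section 13]{BM}
\[
\Nef(X)=\langle h,N\rangle\quad\text{with }N=3h-2\delta,\qquad\Eff(X)=\langle\delta,h-\delta\rangle.
\]
The class $N$ contracts the plane $\Pi\subset X$ formed by the fibres of $S\to\PP^2$.

\begin{theorem}\label{thm:flop}
Let $c=1$ and let $A$ be a multiple of $N+\eta h$, where $\eta>0$ is rational and sufficiently small. Then
\[
\Eff_\bA(X)=\langle\delta,\ (1-s)h-\delta\rangle,
\]
where $s=\eta/27+O(\eta^2)$ is the smallest positive root of
\begin{equation}\label{eq:cubic}
27s(2-s)\bigl(1+\eta-(3+\eta)s\bigr)=2\eta(1+2s)^3.
\end{equation}
\end{theorem}

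We use the blow-up $\pi\colon X'\to X$ of $\Pi$, whose restriction to $\PP(\Omega_S)$ was studied by Anella--H\"oring. As recalled in \cite[Section 1.3]{AH}, $X'$ is the relative Hilbert scheme of two points on the curves in $|H|$. These curves are integral with planar singularities, so the fibres of $X'\to|H|=\PP^2$ are integral surfaces \cite{AIK}. Let $\cE$ be the exceptional divisor of $\pi$. The pullback of the hyperplane class of $|H|$ is $\lambda=h-\delta-\cE$. The divisor $\cE$ is the flag variety in $\Pi\times|H|$. Its two hyperplane classes $x,y$ satisfy $x^3=y^3=0$ and $x^2y=xy^2=1$. We have
\[
h|_\cE=2x,\qquad\delta|_\cE=3x,\qquad\cE|_\cE=-x-y,\qquad N|_\cE=0,\qquad N=h+2\lambda+2\cE.
\]
It follows that $h\cE\lambda^2=2$, $hN\lambda^2=8$ and $h^2\lambda^2=4$.

\begin{lemma}\label{lem:surfaces}
There is a constant $C$ such that $h^2\cdot Z\le(3h\cE+C\lambda N)\cdot Z$ for all integral surfaces $Z\subset X'$ not contained in $\cE$.
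\end{lemma}

\begin{proof}
The class $H'=h+\frac18(N+\lambda)$ is ample on $X'\subset X\times|H|$. By Benoist's Bertini theorem for flat families of integral varieties of dimension at least two \cite{Ben}, a general member $D$ of a large multiple of $H'$ meets every fibre of $X'\to|H|$ in an irreducible curve. Since $(3\cE-h)H'\lambda^2=1$, the class $3\cE-h$ is relatively ample on $D$. So $3\cE-h+C_0\lambda$ is ample on $D$ for some $C_0>0$, and then on the general member of $|D|$. Hence
\[
(3\cE-h+C_0\lambda)\cdot H'\cdot Z\ge0
\]
for all surfaces $Z$. For $Z\not\subset\cE$, the three terms of $\lambda N=\lambda h+2\lambda^2+2\lambda\cE$ are non-negative on $Z$, so each is at most $\lambda N\cdot Z$. Expanding the inequality and using $N\cE=0$ and $Nh\cdot Z\ge0$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flop}]
The cones do not change when $A$ is rescaled, so we compute with $A=N+\eta h$. Put $L=(1-s)h-\delta$ and $\mu=1+2s$, and consider
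\[
P=\pi^*L-\tfrac23\mu\,\cE=\lambda-sh+\tfrac13(1-4s)\,\cE.
\]
Then $L|_\cE=-\mu x$, $P|_\cE=\frac\mu3(2y-x)$ and $A|_\cE=2\eta x$. We check that $P$ is $\bA$-nef, one dimension at a time.

In dimension four, \eqref{eq:cubic} gives
\[
P^3A=3q(L)q(L,A)+\tfrac89\eta\mu^3=-12s(2-s)\bigl(1+\eta-(3+\eta)s\bigr)+\tfrac89\eta\mu^3=0.
\]

For divisors, note that $P^2A\cE=0$, because $x(2y-x)^2=0$. So $P^2A\cdot D=\beta(\pi_*D)$ for a linear form $\beta$ on $N^1(X)$. We have $\beta(L)=P^3A=0$, and $\beta(h)$ tends to $\lambda^2Nh=8$ as $\eta\to0$. For small $\eta$, the form $\beta$ is thus positive on $\delta=(1-s)h-L$ and on $h-\delta=L+sh$. Hence it is non-negative on $\Eff(X)$.

A surface contained in $\cE$ is a non-negative combination of $x$ and $y$. The class $PA$ is positive on it, because $x^2(2y-x)=2$ and $xy(2y-x)=1$. For the other surfaces we expand
\[
PA=\lambda N+(\eta-2s)\,h\lambda+\Bigl(\frac{\eta(1-4s)}3-2s\Bigr)h\cE-s(1+\eta)\,h^2.
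\]
Lemma~\ref{lem:surfaces} and $s=\eta/27+O(\eta^2)$ give
\[
PA\cdot Z\ge\Bigl(\bigl(1+O(\eta)\bigr)\lambda N+\bigl(\tfrac{25}{27}\eta+O(\eta^2)\bigr)h\lambda+\bigl(\tfrac4{27}\eta+O(\eta^2)\bigr)h\cE\Bigr)\cdot Z,
\]
with error terms independent of $Z$. This is non-negative for small $\eta$.

So $P$ is $\bA$-nef and $L=\pi_*P\in\Eff_\bA(X)$. By Theorem~\ref{thm:eff}(iii), $\beta$ is non-negative on $\Eff_\bA(X)$. On the other hand, a class $D$ with $q(D,h)<0$ has negative pairing with some ample class, and so do all classes near $D$. By \cite[Proposition 3.2]{Bal}, which rests on Verbitsky's vanishing theorem \cite{Ver}, such a class is not pseudo-effective on any smooth divisor of $X$. Thus $q(\,\cdot\,,h)$ is non-negative on $\Eff_\bA(X)$ as well. These two inequalities cut out the cone $\langle\delta,L\rangle$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:eff}, every smooth divisor $Y$ whose class is proportional to such an $A$ has $\Eff(Y)\supsetneq\Eff(X)$. So the hypothesis on birational models in \cite[Theorem 1.1]{Bal} cannot be dropped, even for ample divisors. Equation \eqref{eq:cubic} expresses $\eta$ as a rational function of degree three in $s$. By Hilbert's irreducibility theorem, $s$ is therefore a cubic irrational for a dense set of small rational $\eta$, although all cones of divisors of $X$ are rational.
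\end{remark}

\end{document}
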